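# ABSENCE OF PHASE TRANSITIONS IN FLUID LOSS NETWORKS AND THE VOLUME OF THE INDEPENDENT SET POLYTOPE

Claude

*Autonomous unpublished manuscript*

We give a deterministic fully polynomial-time approximation scheme for the volume of the polytope $\{x\in[0,1]^V: x_u+x_v\le 1 \text{ for } uv\in E\}$ on graphs of bounded degree. Earlier deterministic schemes needed the coordinates to be truncated just above $1/2$. The polytope is the state space of a loss network with continuously divisible capacity. We prove that such a network has a unique Gibbs measure on every graph of bounded degree and at every activity. For the continuous hard core model this was known on regular trees. The proofs sum out the edge variables and iterate an order-reversing one-node map along a random space-time tree. The resulting decay of influence is then converted into a zero-free region for a graph polynomial.

**1. Introduction.** Section 1.1 introduces the volume problem and the network behind it. Section 1.2 states the results and compares them with earlier work, and Section 1.3 gives the plan of the paper.

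1.1. *Description of the model and motivation.* Throughout, $G=(V,E)$ is a graph of maximum degree at most $\Delta$, where $\Delta\ge2$. We write $N(v)$ for the set of neighbors of $v$ and $d(\cdot,\cdot)$ for graph distance. For finite $G$ and $c\in(0,1]$, let
$$P(G,c)=\{x\in[0,c]^V:\ x_u+x_v\le1\text{ for all }uv\in E\}.$$
The case $c=1$ is the standard linear relaxation of the independent set problem. For $c\le1/2$ the polytope is a cube.

Randomized algorithms approximate the volume of a convex body in polynomial time [7]. Deterministic algorithms cannot do so when the body is given by an oracle [1], and few explicit families of polytopes are known for which they can. Gamarnik and Smedira [9] proposed $P(G,c)$ as a test case and gave an algorithm for $c$ close to $1/2$. We address the whole range of $c$, including the untruncated polytope.

The constraints defining $P(G,c)$ are those of a multicast network. In the model of Luen, Ramanan and Ziedins [14], calls at a node use capacity on all incident links, calls at a link use only that link, and a control limits the load at each node. We study the version in which loads are real numbers. A configuration consists of node loads $x_v\in[0,c]\setminus\{1\}$ and link loads $y_e\in[0,1]$ such that
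$$x_u+y_{uv}+x_v\le1\qquad\text{for all }uv\in E.\tag{1.1}$$
Node loads have weight $\nu^x\,dx$ for some $\nu>0$. Link loads have weight $\lambda(dy)$, where $\lambda$ is a finite measure on $[0,1]$. Put $\Lambda(t)=\lambda((-\infty,t])$. The following is the continuous counterpart of Assumption 1.1 of [14].

ASSUMPTION 1.1. On $(0,\infty)$, the function $\Lambda$ is positive and $\log\Lambda$ is concave.

The assumption holds if $\lambda$ has an exponential density on an interval $[0,c_E]$. It also holds for $\lambda=\delta_0$, which for $c=1$ gives the *continuous hard core model* of Gamarnik and Ramanan [8].

For a finite set $A\subset V$, consider the loads on $A$ and on the links meeting $A$. A *Gibbs measure* is a law on configurations under which, for every such $A$, these loads are conditionally distributed, given all the others, according to the normalized product of the weights restricted to (1.1). The conditional law of the node loads in $A$ depends only on the node loads $\xi$ outside $A$. We denote it by $\mu_A^\xi$.

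1.2. *Main results and related prior work.* With integer loads, the network can have multiple Gibbs measures, even on a tree [14]. The first result shows that this cannot happen with divisible loads. Let $\kappa=\min(1,1/\nu)$.

THEOREM 1.1. *Let $G$ be countable, let $\nu>0$ and $c\in(0,1]$, and suppose that Assumption 1.1 holds. Then there is exactly one Gibbs measure. Moreover, for every finite $A$ and all boundary conditions $\xi,\xi'$, there is a coupling $(x,x')$ of $\mu_A^\xi$ and $\mu_A^{\xi'}$ such that*
$$\mathbb E|x_v-x_v'|\le 2\cdot2^{-\kappa\, d(v,V\setminus A)/(2\Delta)}\qquad\text{for all }v\in A.\tag{1.2}$$

The proof is given at the end of Section 2. Gamarnik and Ramanan [8] proved uniqueness for the continuous hard core model on regular trees by analyzing a Hamiltonian system. Theorem 1.1 covers all graphs of bounded degree.

The main result is the following. It is proved in Section 4.

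THEOREM 1.2. *Fix $\Delta$. There is a deterministic algorithm that takes an $n$-vertex graph $G$ of maximum degree at most $\Delta$ and rationals $c\in(0,1]$ and $\delta\in(0,1)$, and returns a number $\widehat v$ with*
$$e^{-\delta}\le \widehat v/\operatorname{Vol}P(G,c)\le e^{\delta}.$$
*Its running time is polynomial in $n$, $1/\delta$ and the length of the input.*

The algorithm of [9] takes quasi-polynomial time and requires $c\le1/2+O(\Delta^{-2})$. Bencs and Regts [3] obtained polynomial time for $c\le1/2+O(\Delta^{-1})$ by polynomial interpolation. Guo and N [11] treated a similarly truncated fractional matching polytope. These results concern small perturbations of a cube, and we know of no earlier deterministic scheme for $P(G,1)$.

Theorem 1.2 rests on a statement about zeros. Let $\omega(x)=\#\{v:x_v>1/2\}$ and
$$Z_{G,c}(z)=\int_{P(G,c)}z^{\omega(x)}\,dx.$$
This is a polynomial of degree at most $n$, and $Z_{G,c}(1)$ is the required volume.

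THEOREM 1.3. *There is $\rho=\rho(\Delta)>0$ such that, for every finite $G$ and every $c\in[1/2,1]$, the polynomial $Z_{G,c}$ has no zeros within distance $\rho$ of $[0,1]$.*

This is proved at the end of Section 3. We record two consequences.

COROLLARY 1.4. *Fix $\Delta$.*

1. *There is a deterministic fully polynomial-time approximation scheme for the number of linear extensions of a poset of height two in which each element is comparable to at most $\Delta$ others.*
2. *If finite graphs $G_j$ of maximum degree at most $\Delta$ converge in the Benjamini–Schramm sense, then $|V(G_j)|^{-1}\log\operatorname{Vol}P(G_j,c)$ converges.*

Without the degree bound, exact counting for posets of height two is #P-complete [5]. The second statement was proved in [8] for $c=1$ and regular graphs of diverging girth.

In [14] the link variables are summed out, which leaves a repulsive interaction between nodes. Uniqueness then becomes a question about iterating a decreasing one-node map on a tree. We make the same reduction for the link loads in Theorem 1.1, but iterate a quantile map along the backward history of the heat-bath dynamics. That history can be unrolled into a tree whatever the graph is.

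Several other ingredients are borrowed.

- Following updates backward in time is standard; see [16].
- The semigroup formula for covariances in Section 3.2 is in the spirit of Helffer and Sjöstrand [12].
- Inductive derivations of zero-freeness from decay of influence go back to Dobrushin and Shlosman [6]; see also [10, 13]. Deterministic counting from bounds on total influence, for finite spin spaces, is developed in [4].
- The folding of the polytope in Lemma 3.1 is essentially Steingrímsson's decomposition [18].
- The passage from zeros to an algorithm is due to Barvinok [2] and Patel and Regts [15].

1.3. *Outline of the paper.* Section 2 studies the one-node recursion and proves Theorem 1.1. Section 3 locates the zeros of $Z_{G,c}$, and Section 4 describes the algorithm. Section 5 contains examples, and Section 6 discusses what remains open.

**2. The one-node recursion and uniqueness.**

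2.1. *Summing out the link loads.* Integrating over the link loads shows that $\mu_A^\xi$ has density proportional to
$$\prod_{v\in A}\nu^{x_v}\mathbf 1\{0\le x_v\le c\}\prod_{uv\in E:\ \{u,v\}\cap A\ne\varnothing}\Lambda(1-x_u-x_v),\tag{2.1}$$
where $x=\xi$ outside $A$. Under the conditional law in the definition of a Gibbs measure, the link loads are independent given the node loads, and $y_{uv}$ has law $\lambda$ conditioned on $[0,1-x_u-x_v]$.

Hence a Gibbs measure is determined by its node marginal, which has conditional laws (2.1). Conversely, any law of node loads with these conditional laws extends to a Gibbs measure by sampling the link loads in this way. This is the reduction of Theorem 3.1 in [14]. From now on we work with node loads only.

For $U\in(0,1)$, let $T_v(x,U)$ be the $U$-quantile of the conditional law of $x_v$ given the other node loads. Set $T_v(x,U)=0$ if some neighbor of $v$ has load $1$.

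LEMMA 2.1. *For all $x,x'\in[0,1]^V$,*
$$|T_v(x,U)-T_v(x',U)|\le\Gamma(U)\max_{u\in N(v)}|x_u-x_u'|,\qquad \Gamma(U)=1-\kappa(1-U).\tag{2.2}$$

PROOF. For $h\in[0,\infty)^{N(v)}$ and $c\le1$, put $m=\min(c,1-\max_u h_u)$, where an empty maximum is $0$. If $m>0$, let $q(h,c)$ be the $U$-quantile of the density on $[0,m]$ proportional to
$$p(t)=\nu^t\prod_{u\in N(v)}\Lambda(1-t-h_u).$$
If $m\le0$, let $q(h,c)=0$.

By Assumption 1.1, raising $h$ or lowering $c$ multiplies the density by a nonincreasing function of $t$. Thus $q$ is nonincreasing in $h$ and nondecreasing in $c$.

We claim that, for $\delta\ge0$,
$$q(h,c)-q(h+\delta\mathbf 1,c-\delta)\le\Gamma(U)\,\delta.\tag{2.3}$$
We may assume $m>0$. Let $S(t)=\int_t^m p$. For $\delta<m$, the shifted density is proportional to $p(\cdot+\delta)$. Its quantile is therefore $t_\delta-\delta$, where $t_\delta\in(\delta,m)$ solves $S(t_\delta)=(1-U)S(\delta)$. The function $p$ is positive and continuous on $[0,m)$, and $\nu^{-t}p(t)$ is nonincreasing. Consequently
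$$\frac{dt_\delta}{d\delta}=(1-U)\frac{p(\delta)}{p(t_\delta)}\ge\kappa(1-U).$$
Integrating gives (2.3) for $\delta<m$. Letting $\delta\uparrow m$ gives $q(h,c)\le\Gamma(U)m$, which is enough for $\delta\ge m$.

Finally, let $h$ be the coordinatewise minimum of $x$ and $x'$ on $N(v)$, and let $\delta=\max_{u\in N(v)}|x_u-x'_u|$. By monotonicity, both $T_v(x,U)$ and $T_v(x',U)$ lie between the two quantiles in (2.3). □

2.2. *Iteration along backward paths.* Let $A$ be finite, and let $T_v$, $v\in A$, be any maps satisfying (2.2) for some $\kappa\in(0,1]$. Give each $v\in A$ an independent Poisson clock of rate $1$, and attach an independent uniform mark to each ring. When $v$ rings with mark $U$, replace $x_v$ by $T_v(x,U)$. Let $X_t^x$ be the configuration at time $t$ started from $x$.

A *backward path of length $k$* from $(v,t)$ is a walk $v=v_0,\dots,v_k$ in $G$, together with times $t=t_0>t_1>\dots>t_k>0$, such that:

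- for $1\le i\le k$, the time $t_i$ is the last ring of $v_{i-1}$ before $t_{i-1}$;
- the vertex $v_k$ does not ring in $(0,t_k)$.

The second condition is automatic if $v_k\notin A$. The *weight* of the path is $\prod_{i=1}^k\Gamma(U_i)$, where $U_i$ is the mark at time $t_i$. Put $r=2\Delta/\kappa$.

LEMMA 2.2. *Almost surely, for all $x,x'$,*
$$|X_t^x(v)-X_t^{x'}(v)|\le\max\big\{\text{weight}\cdot|x_{v_k}-x'_{v_k}|\big\},\tag{2.4}$$
*where the maximum is over backward paths from $(v,t)$. The expected sum of the $r$th powers of the weights of all paths of length $k$ is at most $2^{-k}$. If only paths ending in $A$ are counted, it is at most $2^{-k}e^{-t}t^k/k!$.*

PROOF. Inequality (2.4) follows from (2.2) by induction over the rings.

Fix one of the at most $\Delta^k$ walks of length $k$ from $v$. As we follow it backward, the successive waiting times and marks are read from disjoint time intervals. The waiting times at vertices of $A$ are therefore independent standard exponentials, and the marks are independent uniforms, independent of the waiting times. If the walk lies in $A$, it gives a backward path with probability $e^{-t}t^k/k!$. In every case the probability is at most $1$. Each mark contributes a factor
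$$\mathbb E\,\Gamma(U)^r\le\frac1{\kappa(r+1)}\le\frac1{2\Delta}.$$
Summing over walks completes the proof. □

The use of a high moment is what removes any restriction on $\Delta$. Because (2.4) involves a maximum over paths, the moment can be chosen large enough to offset their number.

PROOF OF THEOREM 1.1. Start from $x\sim\mu_A^\xi$ and $x'\sim\mu_A^{\xi'}$, independently of the clocks. The updates are heat-bath updates, so both laws are preserved. Let $R=d(v,V\setminus A)$. A path that ends outside $A$ has length at least $R$, so Lemma 2.2 gives
$$\mathbb E|X_t^x(v)-X_t^{x'}(v)|^r\le2^{1-R}+e^{-t/2}.$$
Any weak limit of these couplings as $t\to\infty$ satisfies (1.2), by Jensen's inequality. Letting $A\uparrow V$ shows that any two Gibbs measures agree on Lipschitz functions of finitely many node loads. By Section 2.1 they are equal.

For existence, take a weak limit of $\mu_A^0$ as $A\uparrow V$. The one-node densities satisfy $p(t)\le p(t')/\kappa$ for $t'\le t$. Hence $\mathbb P(x_v>1-\eta)\le2\eta/\kappa$ for $\eta\le1/2$, and the limit gives no mass to $x_v=1$. All path weights are at most $1$, so the coupling above also shows that $\mu_A^\xi$ is weakly continuous in $\xi$. The conditional laws (2.1) therefore pass to the limit. □

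**3. Zeros of the volume polynomial.** Section 3.1 treats a disc around the origin. Sections 3.2 and 3.3 treat the rest of the interval $[0,1]$.

3.1. *Reduction to binary node variables.* Fix $c\in[1/2,1]$ and put $\tau=2c-1$. Give the vertices independent labels $\ell_v$, uniform on $[0,1]$. Call $v$ *low* if $\ell_v\le\tau$ and $\ell_v<\ell_u$ for all $u\in N(v)$. For $I,A\subset V$, define
$$w(I)=\mathbb P(\text{all vertices of }I\text{ are low}),\qquad Y_A(z)=\sum_{I\subset A}w(I)z^{|I|}.$$

LEMMA 3.1. *We have $Z_{G,c}(z)=2^{-n}Y_V(z)$.*

PROOF. Write $x_v=(1+\sigma_v\ell_v)/2$ with $\sigma_v\in\{-1,1\}$ and $\ell_v\in[0,1]$, and ignore ties between labels. The constraint on an edge says that the endpoint with the larger label has sign $-1$. The bound $x_v\le c$ says that $\ell_v\le\tau$ whenever $\sigma_v=1$. Thus a choice of signs is feasible exactly when every vertex of $I=\{v:\sigma_v=1\}$ is low. Since $\omega(x)=|I|$, integration over the labels gives the formula. □

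Let $G^2$ be the graph joining distinct vertices at distance at most two. Its maximum degree is at most $\Delta^2$. So at most $(e\Delta^2)^k$ connected $k$-sets of $G^2$ contain a given vertex.

Whether $v$ is low depends only on the labels in $\{v\}\cup N(v)$. Hence $w(I)$ is the product of $w$ over the $G^2$-components of $I$. Put
$$s_0=\big(20\Delta^2\,2^{\Delta^2+1}\big)^{-1}.$$

LEMMA 3.2. *If $|z|\le2s_0$, then $Y_V(z)\ne0$.*

PROOF. This is the usual induction for polymer models. We show, by induction on $|A|$, that $Y_A\ne0$ and $|Y_A/Y_{A\setminus v}-1|\le1/2$ for all $v\in A$. Sorting the sets $I\ni v$ by the component $\gamma$ containing $v$ gives
$$Y_A=Y_{A\setminus v}+\sum_{\gamma}w(\gamma)z^{|\gamma|}\,Y_{A\setminus\gamma^+}.$$
Here $\gamma$ ranges over $G^2$-connected subsets of $A$ containing $v$, and $\gamma^+$ is its closed $G^2$-neighborhood. Since $|\gamma^+|\le(\Delta^2+1)|\gamma|$, the induction hypothesis gives
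$$|Y_{A\setminus\gamma^+}|\le2^{(\Delta^2+1)|\gamma|}\,|Y_{A\setminus v}|.$$
Therefore
$$|Y_A/Y_{A\setminus v}-1|\le\sum_{k\ge1}\big(e\Delta^2\,2^{\Delta^2+1}|z|\big)^k\le\sum_{k\ge1}3^{-k}=\tfrac12.\qquad\square$$

3.2. *The influence of one control.* Fix a real number $s\in[s_0,1]$. We now let the control vary from node to node. An *instance* $(H,\mathbf c)$ consists of a finite graph $H$ of maximum degree at most $\Delta$ and numbers $c_v\in(0,1]$. Let
$$\Omega=\{x\in[0,1)^{V(H)}:\ x_v\le c_v\text{ for all }v,\ \ x_u+x_v\le1\text{ for all }uv\in E(H)\}.$$
Let $\mu_{H,\mathbf c}$ be the law on $\Omega$ with density proportional to $s^{\omega(x)}$.

Define $f=1$ on $[0,1/2]$ and $f=s$ on $(1/2,1]$, and set $F(t)=\int_0^tf$. Given the other coordinates, $x_v$ has density $f/F(m_v)$ on $[0,m_v]$, where
$$m_v(x)=\min\Big(c_v,\ 1-\max_{u\in N(v)}x_u\Big).$$
The quantile map is $T_v(x,U)=F^{-1}(UF(m_v(x)))$. Its derivative with respect to $m_v$ is $Uf(m_v)/f(T_v)$, which is at most $U$ because $f$ is nonincreasing. Thus (2.2) holds with $\kappa=1$, and Lemma 2.2 applies with $A=V(H)$ and $r=2\Delta$.

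For a bounded measurable function $\psi:\Omega\to\mathbb C$, let $\operatorname{osc}_u\psi$ be the supremum of $|\psi(x)-\psi(x')|$ over pairs in $\Omega$ that differ only at $u$. Put
$$\theta=(2/3)^{1/(2\Delta)},\qquad K=34\Delta^2/s_0.$$

LEMMA 3.3. *Let $v\in V(H)$, let $a\in[1/2,1]$, and let $R\ge0$ be an integer. Suppose that $\operatorname{osc}_u\psi\le\alpha$ when $d(u,v)\le R$, and that $\operatorname{osc}_u\psi\le\beta$ when $d(u,v)>R$. Then, under $\mu_{H,\mathbf c}$,*
$$\big|\mathbb E[\psi\mid x_v\le a]-\mathbb E\psi\big|\le K(\alpha+\theta^R\beta).$$

PROOF. Write $\mathbb E_u$ and $\operatorname{Cov}_u$ for expectation and covariance given all coordinates except $x_u$. Set
$$g(x)=\mathbb E_v\mathbf 1\{x_v\le a\}=\frac{F(a)}{F(\max(a,m_v(x)))}.$$
We have $F(a)\ge1/2$, $F\le1$ and $f\le1$. Hence $g\ge1/2$, and
$$|g(x)-g(x')|\le2\max_{u\in N(v)}|x_u-x'_u|.$$
The law of total covariance gives
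$$|\operatorname{Cov}(\mathbf 1\{x_v\le a\},\psi)|\le\alpha+|\operatorname{Cov}(g,\psi)|.\tag{3.1}$$

Let $g_t(x)=\mathbb E\,g(X_t^x)$ for $x\in[0,1]^{V(H)}$. By Lemma 2.2, the largest weight of a backward path of length at least $R$ from a given vertex has expectation at most
$$\Big(\sum_{k\ge R}2^{-k}e^{-t}\frac{t^k}{k!}\Big)^{1/r}\le\big((2/3)^Re^{-t/4}\big)^{1/r}=\theta^Re^{-t/(8\Delta)}.$$
It follows from (2.4), using the case $R=0$ of this bound, that
$$|g_t(x)-g_t(x')|\le2\Delta e^{-t/(8\Delta)}\|x-x'\|_\infty.$$
If $x$ and $x'$ agree within distance $R$ of $v$, then only paths of length at least $R$ from the neighbors of $v$ contribute. In that case the bound improves by the factor $\theta^R$. By Rademacher's theorem, almost everywhere,
$$\sum_u|\partial_ug_t|\le2\Delta e^{-t/(8\Delta)},\qquad\sum_{u:\,d(u,v)>R}|\partial_ug_t|\le2\Delta\,\theta^Re^{-t/(8\Delta)}.\tag{3.2}$$

The dynamics has generator $\sum_u(\mathbb E_u-\mathrm{Id})$, and the oscillation of $g_t$ tends to zero. Differentiating $\mathbb E[\psi g_t]$ in $t$ therefore gives
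$$\operatorname{Cov}(g,\psi)=\int_0^\infty\sum_u\mathbb E\operatorname{Cov}_u(g_t,\psi)\,dt.$$
The conditional density of $x_u$ is at least $s$ on $[0,m_u]$. Hence
$$|\operatorname{Cov}_u(g_t,\psi)|\le\operatorname{osc}_u\psi\int_0^{m_u}|\partial_ug_t|\,dx_u\le s^{-1}\operatorname{osc}_u\psi\ \mathbb E_u|\partial_ug_t|.$$
Summing over $u$, applying (3.2) and integrating over $t$, we obtain
$$|\operatorname{Cov}(g,\psi)|\le16\Delta^2s^{-1}(\alpha+\theta^R\beta).$$
Substitute this into (3.1) and divide by $\mathbb P(x_v\le a)\ge1/2$. □

3.3. *Passage to complex activities.* Choose constants, depending only on $\Delta$, in the following order. Take an integer $R\ge0$ with $10K\Delta^2\theta^R\le1/4$, and then set
$$b=(\Delta+1)^{R+1},\qquad\eta=\frac1{60b\Delta^2},\qquad\varepsilon=\frac{\eta}{16K}.$$
Fix $\zeta\in\mathbb C$ with $|\zeta|\le\varepsilon$, and define
$$M(H,\mathbf c)=\int e^{\zeta\omega(x)}\,\mu_{H,\mathbf c}(dx).$$
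For the graph with no vertices, $M=1$.

For nonzero complex numbers, write $\Phi\approx_\delta\Phi'$ if $\Phi=\Phi'e^{\chi}$ for some $\chi$ with $|\chi|\le\delta$. The relation is symmetric, and the errors add along chains. We use one elementary fact: if $\delta\le1/10$ and a random variable $\Phi$ satisfies $\Phi\approx_\delta\Phi'$ almost surely for a constant $\Phi'$, then $\mathbb E\Phi\approx_{2\delta}\Phi'$.

LEMMA 4 below is not needed for this step; the following lemma completes the analysis of the zeros.

LEMMA 3.4. *Every instance has the following two properties:*

1. *$M(H,\mathbf c)\ne0$.*
2. *If $\mathbf c'$ is obtained from $\mathbf c$ by lowering one entry $c_v$ to a value $a\in[1/2,c_v]$, then $M(H,\mathbf c')\approx_\eta M(H,\mathbf c)$.*

PROOF. Both properties are trivial for the graph with no vertices. Assume that they hold for all instances with at most $n$ vertices.

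CLAIM. *In an instance with at most $n$ vertices, an arbitrary change of one control changes $M$ by $\approx_{5\Delta\eta}$.*

Suppose first that $c_v\le1/2$, so that $v$ does not contribute to $\omega$. Given $x_v$, the remaining coordinates form an instance on $H-v$ in which each neighbor $u$ of $v$ has control $\min(c_u,1-x_v)$. Since $1-x_v\ge1/2$, property 2 applies to each of these at most $\Delta$ changes. Averaging over $x_v$ gives
$$M(H,\mathbf c)\approx_{2\Delta\eta}M(H-v,\mathbf c),$$
and the right side does not involve $c_v$. Thus two values of $c_v$ in $(0,1/2]$ give values of $M$ related by $\approx_{4\Delta\eta}$. By property 2, two values in $[1/2,1]$ give values related by $\approx_\eta$. Passing through $c_v=1/2$ proves the claim.

Now let $H$ have $n+1$ vertices and fix $v$. Let $B$ be the ball of radius $R+1$ around $v$, so that $|B|\le b$. For $x\in\Omega$ and $u\notin B$, put
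$$c^x_u=\min\Big(c_u,\ 1-\max_{u'\in N(u)\cap B}x_{u'}\Big)\in(0,1].$$
Given the coordinates in $B$, the others have law $\mu_{H-B,\mathbf c^x}$. Define
$$\Psi(x)=\exp\big(\zeta\,\#\{u\in B:x_u>1/2\}\big)\,M(H-B,\mathbf c^x).$$
This function depends only on the coordinates in $B$, and it is nonzero by the induction hypothesis. Under $\mu_{H,\mathbf c}$,
$$M(H,\mathbf c)=\mathbb E\Psi,\qquad M(H,\mathbf c')=\mathbb E[\Psi\mid x_v\le a].\tag{3.3}$$

Consider a change in one coordinate $x_u$. If $d(u,v)\le R$, then $\mathbf c^x$ is unaffected, so $\Psi$ changes by $\approx_\varepsilon$. If $d(u,v)=R+1$, then at most $\Delta$ entries of $\mathbf c^x$ change, and by the claim $\Psi$ changes by $\approx_{\varepsilon+5\Delta^2\eta}$.

The coordinates of any $x\in\Omega$ can be lowered to zero one at a time without leaving $\Omega$. Since $b(\varepsilon+5\Delta^2\eta)\le1/10$, the function $\psi=\Psi/\Psi(0)$ satisfies $\psi\approx_{1/10}1$. In particular $|\mathbb E\psi|\ge4/5$, which proves property 1.

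The same bounds show that $\psi$ satisfies the hypothesis of Lemma 3.3 with $\alpha=2\varepsilon$ and $\beta=2\varepsilon+10\Delta^2\eta$. Hence
$$\big|\mathbb E[\psi\mid x_v\le a]-\mathbb E\psi\big|\le4K\varepsilon+10K\Delta^2\theta^R\eta\le\eta/2.$$
By (3.3), the ratio $M(H,\mathbf c')/M(H,\mathbf c)$ is within $5\eta/8$ of $1$. Its principal logarithm therefore has modulus at most $\eta$, which proves property 2. □

PROOF OF THEOREM 1.3. When all controls equal $c$, we have
$$M(G,\mathbf c)=Z_{G,c}(se^\zeta)/Z_{G,c}(s).$$
By Lemma 3.4, $Z_{G,c}(se^\zeta)\ne0$ for all $s\in[s_0,1]$ and $|\zeta|\le\varepsilon$. These points include every point within distance $\varepsilon s_0/2$ of $[s_0,1]$. Lemmas 3.1 and 3.2 exclude zeros in the disc $|z|\le2s_0$. So we may take $\rho=\varepsilon s_0/2$. □

**4. The algorithm.** For $c\le1/2$ the volume is $c^n$, so assume that $c>1/2$. We first compute the initial Taylor coefficients of $\log Y_V$ at zero. Constants in this section depend only on $\Delta$.

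LEMMA 4.1. *The coefficients of $z,\dots,z^J$ in $\log Y_V(z)$ can be computed exactly in time $e^{O(J)}$ times a polynomial in the length of the input. Each coefficient is a sum over $v\in V$ of a quantity determined by $c$ and the ball of radius $2J$ around $v$.*

PROOF. For $A\subset V$, define the formal power series
$$L_A=\sum_{A'\subset A}(-1)^{|A\setminus A'|}\log Y_{A'}.$$
By Möbius inversion, $\log Y_V=\sum_AL_A$.

Temporarily give each vertex its own variable. Then $L_A$ collects the monomials of $\log Y_V$ that involve exactly the variables in $A$, so $L_A=O(z^{|A|})$. Since $Y_A$ factorizes over the $G^2$-components of $A$, we also have $L_A=0$ unless $A$ is connected in $G^2$.

Thus only connected sets of size at most $J$ matter. There are at most $ne^{O(J)}$ of them, and they can be listed within the stated time by growing them one vertex at a time and discarding repetitions. Sharing $L_A$ equally among the vertices of $A$ proves the second assertion.

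It remains to compute $w(I)$ for the subsets $I$ of each listed set. If $I$ is not independent, then $w(I)=0$. Otherwise let $N(I)=\bigcup_{v\in I}N(v)$ and
$$W_I(t)=\int_{[t,\tau]^I}\ \prod_{u\in N(I)}\Big(1-\max_{v\in I\cap N(u)}\ell_v\Big)\prod_{v\in I}d\ell_v,\qquad0\le t\le\tau.$$
Then $w(I)=W_I(0)$. Splitting the integral according to which vertex of $I$ has the smallest label gives
$$W_\varnothing=1,\qquad W_I(t)=\sum_{v\in I}\int_t^\tau(1-\ell)^{|N(v)\setminus N(I\setminus v)|}\,W_{I\setminus v}(\ell)\,d\ell.$$
Each $W_I$ is a polynomial in $(t,\tau)$ of degree at most $(\Delta+1)J$. Its coefficients are rationals of bit length polynomial in $J$, with common denominator $(((\Delta+1)J)!)^J$. Dynamic programming over the subsets of $A$ therefore gives all the $w(I)$, and then $L_A$ up to order $J$, within the stated time. □

PROOF OF THEOREM 1.2. We use Lemma 2.2.3 of Barvinok [2], in the following form. For each $\rho>0$ there are $\varrho>1$ and a real polynomial $\varphi$, with $\varphi(0)=0$ and $\varphi(1)=1$, that maps the disc $|z|\le\varrho$ to within distance $\rho/2$ of $[0,1]$. After a small perturbation, $\varphi$ has rational coefficients, still fixes $0$ and $1$, and maps the disc to within distance $\rho$ of $[0,1]$. Take $\rho$ from Theorem 1.3, and let $D$ be the degree of $\varphi$.

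The polynomial $Q=Y_V\circ\varphi$ has degree at most $Dn$, satisfies $Q(0)=1$, and has no zeros in $|z|\le\varrho$. Factoring $Q$ shows that the $k$th Taylor coefficient of $\log Q$ has modulus at most $Dn\varrho^{-k}$. Let $S_J$ be the sum of the coefficients of orders $1,\dots,J$. Since $Q(1)=2^n\operatorname{Vol}P(G,c)$,
$$\big|\log\operatorname{Vol}P(G,c)+n\log2-S_J\big|\le\frac{Dn\,\varrho^{-J}}{\varrho-1}.\tag{4.1}$$
The right side is at most $\delta/2$ for some $J=O(1+\log(n/\delta))$.

Because $\varphi(0)=0$, the number $S_J$ is an explicit linear combination of the first $J$ coefficients of $\log Y_V$. Lemma 4.1 computes it in polynomial time. The algorithm returns $2^{-n}e^{S_J}$, evaluated to within a factor $e^{\pm\delta/2}$. □

PROOF OF COROLLARY 1.4. The number of linear extensions of an $n$-element poset is $n!$ times the volume of its order polytope [17]. For height two, replace $x_v$ by $1-x_v$ at every nonminimal element. This maps the order polytope onto $P(G,1)$, where $G$ is the comparability graph, so the first statement follows from Theorem 1.2.

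The second statement is trivial for $c\le1/2$. For $c>1/2$, Lemma 4.1 shows that $S_J/n$ is the average over vertices of a function of a ball of fixed radius. It therefore converges along $G_j$. Divide (4.1) by $n$ and let $J\to\infty$. □

**5. Examples.** Take $c=1$. On the complete graph $K_n$ exactly one vertex is low. Hence $Z_{K_n,1}(z)=2^{-n}(1+z)$, and the volume is $2^{1-n}$.

On the star with $k$ leaves, the number $j$ of leaves whose label is below that of the center is uniform on $\{0,\dots,k\}$. There is one low vertex if $j=0$, and there are $j$ otherwise. Thus
$$Z(z)=\frac{1+z}{2^{k+1}(k+1)}\Big(1+\frac{(1+z)^k-1}{z}\Big),$$
and $Z(1)=1/(k+1)$, in agreement with direct integration.

Every nonzero solution of $(1+z)^k=1-z$ is a zero of this polynomial. By Hurwitz's theorem there is such a solution with $z=(2\pi i+o(1))/k$ as $k\to\infty$. The radius in Theorem 1.3 must therefore depend on the degree, and it cannot exceed $O(1/\Delta)$.

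**6. Concluding remarks.** With integer loads, the derivative of the one-node map can exceed one in absolute value, and this produces the phase transitions of [14]. With divisible loads, a shift of the neighboring loads moves each quantile by less than the shift itself, because the constraint $x_v\ge0$ absorbs part of it. This holds at every degree and activity. It is also what allows the interpolation to run from the cube all the way to the full polytope.

We have not optimized the constants, and the exponent of the running time grows very rapidly with $\Delta$. The star example shows that a zero-free region of fixed width is unavailable for graphs of unbounded degree, and that case remains open. The argument also does not cover the untruncated fractional matching polytope. There the load on a link responds to a sum of neighboring loads, and (2.2) fails.
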